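# A SHORT PROOF OF BENTKUS'S INEQUALITY

Claude

*Autonomous unpublished manuscript*

Bentkus [*Ann. Probab.* **32** (2004) 1650–1673] considered martingales whose differences are bounded above and have bounded conditional variances. He showed that their tails are at most $e^2/2$ times a log-linearly interpolated binomial or Poisson tail. The hard step of his proof, which later treatments quote, makes the variances of the summands equal. It rests on Schur's criterion and a computation of derivatives in five cases. This note reduces that step to the inequality $(1+\alpha)(1+\beta)\le(1+(\alpha+\beta)/2)^2$. One elementary lemma then gives all the comparisons that are needed, and no derivatives, majorization theory or limit theorems are used. The hypotheses and the constant are unchanged, and the proof is self-contained.

**1. Introduction and results.** A special case shows what kind of bound is at stake. Let $X_1,\dots,X_n$ be independent, with $X_k\le1$, $\mathbf EX_k=0$ and $\mathbf EX_k^2\le1$, and let $\varepsilon_1,\dots,\varepsilon_n$ be independent symmetric random signs. Then

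$$(1.1)\qquad \mathbb P\{X_1+\dots+X_n\ge x\}\le\frac{e^2}2\,\mathbb P\{\varepsilon_1+\dots+\varepsilon_n\ge x\}$$

for $x=-n,-n+2,\dots,n$. This is an instance of the main result, Theorem 1.1, of Bentkus (2004). We state that result in full, recall the related work, and then describe what changes in the proof.

Let $M_k=X_1+\dots+X_k$, with $M_0=0$, be a martingale with respect to $\sigma$-algebras $\mathcal F_0\subset\dots\subset\mathcal F_n$. Suppose that for some constants $b>0$ and $\sigma_k^2\ge0$ we have, almost surely,

$$(1.2)\qquad X_k\le b,\qquad \mathbf E(X_k^2\mid\mathcal F_{k-1})\le\sigma_k^2\qquad\text{for }k=1,\dots,n.$$

Put

$$\sigma^2=(\sigma_1^2+\dots+\sigma_n^2)/n,\qquad \lambda=n\sigma^2/b^2 .$$

Let $\eta$ be a Poisson variable with mean $\lambda$. Let $S_n$ be the sum of $n$ independent copies of the Bernoulli variable $\varepsilon=\varepsilon(\sigma^2,b)$ given by

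$$(1.3)\qquad \mathbb P\{\varepsilon=-\sigma^2/b\}=\frac{b^2}{b^2+\sigma^2},\qquad \mathbb P\{\varepsilon=b\}=\frac{\sigma^2}{b^2+\sigma^2}.$$

Thus $\mathbf E\varepsilon=0$ and $\mathbf E\varepsilon^2=\sigma^2$.

THEOREM 1.1 [Bentkus (2004)]. *Under condition* (1.2), *every real $x$ satisfies*

$$(1.4)\qquad \mathbb P\{M_n\ge x\}\le\frac{e^2}2\,\mathbb P^\circ\{S_n\ge x\}$$

*and*

$$(1.5)\qquad \mathbb P\{M_n\ge x\}\le\frac{e^2}2\,\mathbb P^\circ\Big\{\eta\ge\lambda+\frac xb\Big\}.$$

Here $\mathbb P^\circ\{V\ge x\}$ stands for $B^\circ(x)$, where $B^\circ$ is the least log-concave majorant on $\mathbb R$ of $B(x)=\mathbb P\{V\ge x\}$. At the atoms of $S_n$ and of $\eta$ it is the ordinary probability; see Proposition 2.2.

The theorem refines the bound $\inf_{h>0}e^{-hx}\mathbf Ee^{hS_n}$ of Hoeffding [(1963), Theorem 3]. Talagrand (1995) had earlier restored a missing factor in that bound, for independent summands bounded on both sides.

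Following Eaton (1974) and Pinelis (1998), Bentkus works with truncated powers, here $(y-t)_+^2$, in place of exponentials. His proof has four parts.

(a) The differences $X_k$ are replaced by independent variables $\varepsilon(\sigma_k^2,b)$.

(b) The variances of these variables are made equal.

(c) The resulting moment inequality is converted into (1.4).

(d) The bound (1.5) is obtained from the Poisson limit theorem.

Part (b), his Lemma 4.5, is the longest. Both the atoms of the summands and their weights depend on the variances, so the classical comparison of Hoeffding (1956) for variables with values $0$ and $1$ does not apply. Bentkus differentiates with respect to the variances and checks Schur's condition in five ranges of $t$.

The later treatments known to me keep this step. Pinelis (2006) gives a compact proof of (a), covers supermartingales and modifies (c), but quotes (b). The extensions by Bentkus and Juškevičius (2008) and by Kuchibhotla (2024) also rely on it.

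*On methods.* Part (a) is usually proved by placing above $(y-t)_+^2$ a parabola that meets it at both atoms of the Bernoulli variable. The point of this note is that the same parabola proves (b).

Take $b=1$. A sum of two Bernoulli variables of equal variance $v$ has three atoms, namely $-2v$, $1-v$ and $2$. The parabola can be made exact at the upper two, so its only error occurs at $-2v$. But a sum with variances $\alpha$ and $\beta$, where $\alpha+\beta=2v$, also has an atom at $-2v$. By the arithmetic–geometric mean inequality that atom is at least as heavy, so the error is absorbed. After a reflection, the parabola also replaces the limit argument in (d).

To my knowledge this proof of (b) is new. Its ingredients are not.

- The parabola is that of Bentkus [(2004), Lemma 4.4] and Pinelis [(2006), Lemma 3.2]. For exponentials the device goes back to Bennett (1962).
- Lemma 4.1 below is a simple criterion of the sign-change type studied by Karlin and Novikoff (1963).
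- Extremal properties of two-point laws, as in Lemma 4.2(i) and (iii), are classical; see Karlin and Studden (1966) and Denuit, Lefèvre and Shaked (1998).
- Varying two parameters at an extremal point is the method of Hoeffding (1956), and exchanging summands one at a time is Lindeberg's.
- Part (c) is due to Pinelis (1998, 1999). His argument is reproduced in Lemma 4.3.

Everything that is needed from these sources is proved below.

**2. Some supplements.** This section records the moment form of Theorem 1.1 and an explicit description of $\mathbb P^\circ$. Both are known.

For square integrable $U$ and $V$, write $U\preceq V$ if

$$(2.1)\qquad \mathbf E(U-t)_+^2\le\mathbf E(V-t)_+^2\qquad\text{for all }t\in\mathbb R,$$

where $y_+^2=(\max\{y,0\})^2$. This relation depends only on the two distributions, and it is transitive. Conditioning on $W$ shows that

$$(2.2)\qquad U\preceq V\quad\text{implies}\quad U+W\preceq V+W$$

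whenever $W$ is square integrable and independent of $(U,V)$.

THEOREM 2.1. *Under condition* (1.2),

$$(2.3)\qquad M_n\preceq S_n\preceq b(\eta-\lambda).$$

The next statement explains the right-hand sides of (1.4) and (1.5). It is not used in proving these bounds.

PROPOSITION 2.2. *Let $\sigma>0$, and let $B$ be the survival function of $S_n$ or of $\eta$. Then $B^\circ=B$ at the atoms and wherever $B$ equals $0$ or $1$. Between consecutive atoms, $\log B^\circ$ is affine.*

**3. Proofs.** For $v\ge0$ write $\theta(v)=\varepsilon(v,1)$. This variable equals $-v$ with probability $1/(1+v)$ and equals $1$ otherwise. It has mean $0$ and variance $v$. Variables $\theta_1(w_1),\theta_2(w_2),\dots$ with different subscripts are independent. The three lemmas used here are proved in Section 4.

PROOF OF THEOREM 2.1. After division by $b$ we may assume that $b=1$, so that $\lambda=n\sigma^2$. For $w\in[0,\infty)^n$ put

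$$T(w)=\theta_1(w_1)+\dots+\theta_n(w_n).$$

We prove, from left to right, that

$$(3.1)\qquad M_n\preceq T(\sigma_1^2,\dots,\sigma_n^2)\preceq S_n\preceq\eta-\lambda .$$

Take the variables $\theta_k=\theta_k(\sigma_k^2)$ jointly independent of $\mathcal F_n$, and condition on $\mathcal F_{k-1}$ and $\theta_{k+1},\dots,\theta_n$. Almost surely, the conditional law of $X_k$ satisfies the assumptions of Lemma 4.2(i) with $v=\sigma_k^2$. Applying that lemma at the point $t-M_{k-1}-\theta_{k+1}-\dots-\theta_n$ and taking expectations, we get

$$M_k+\theta_{k+1}+\dots+\theta_n\preceq M_{k-1}+\theta_k+\dots+\theta_n .$$

These relations for $k=n,\dots,1$ give the first part of (3.1).

Next fix $t$. The function $g(w)=\mathbf E(T(w)-t)_+^2$ is a sum of $2^n$ continuous terms. Hence its maximizers on the simplex

$$\{w\in[0,\infty)^n:\ w_1+\dots+w_n=\lambda\}$$

form a nonempty compact set. Choose a maximizer with the least value of $w_1^2+\dots+w_n^2$. If two of its coordinates differ, replace both by their mean. By Lemma 4.2(ii) and (2.2), the new point is again a maximizer. Its sum of squares is smaller, which is a contradiction. So $g$ is maximal at $(\sigma^2,\dots,\sigma^2)$, and this is the second part of (3.1).

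Finally, $\eta$ is distributed as a sum of $n$ independent Poisson variables $\eta_k$ with mean $\sigma^2$. Lemma 4.2(iii) gives $\theta(\sigma^2)\preceq\eta_k-\sigma^2$. Applying (2.2) $n$ times, we obtain the third part of (3.1). $\square$

PROOF OF THEOREM 1.1. By Theorem 2.1, we have $M_n\preceq S_n$ and $\lambda+M_n/b\preceq\eta$. Apply Lemma 4.3 to the first relation at the point $x$, and to the second at the point $\lambda+x/b$. $\square$

PROOF OF PROPOSITION 2.2. After an increasing affine change of variable, $B$ is the survival function of a binomial or Poisson law with masses $p_0,p_1,\dots$. Let $k$ range over the support. The ratio $p_{k+1}/p_k$ is a positive multiple of $(n-k)/(k+1)$ or of $1/(k+1)$, so it is nonincreasing in $k$. The same then holds, in turn, for

$$\frac{B(k)}{p_k}=\sum_{j\ge0}\frac{p_{k+j}}{p_k}\qquad\text{and}\qquad\frac{B(k+1)}{B(k)}=1-\frac{p_k}{B(k)}.$$

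The last ratio is also at most $1$, so the interpolation described in the proposition is log-concave on $\mathbb R$. It majorizes $B$, because $B=B(k+1)$ on $(k,k+1]$. Any log-concave majorant of $B$ is at least as large as this interpolation at the atoms, and hence between them. $\square$

**4. Auxiliary results.** All three relations in (3.1) come from the following criterion.

LEMMA 4.1. *Let $z<c$, and let $U$ and $V$ be random variables bounded above by $c$, with $\mathbf EU=\mathbf EV$ and $\mathbf EU^2\le\mathbf EV^2$. Suppose that $V$ takes finitely many values and that*

$$(4.1)\qquad \mathbb P\{V=y\}\le\mathbb P\{U=y\}\qquad\text{for all }y\notin\{z,c\}.$$

*Then $U\preceq V$.*

PROOF. Fix $t$. Let $\ell$ be the affine function that agrees with $y\mapsto(y-t)_+$ at $z$ and at $c$, and put

$$r(y)=\ell(y)^2-(y-t)_+^2 .$$

Then $r(z)=r(c)=0$, and $r\ge0$ on $(-\infty,c]$. Indeed, if $t\le z$, then $\ell(y)=y-t$. If $t>z$, then $(y-t)_+$ vanishes for $y\le z$, while $0\le(y-t)_+\le\ell(y)$ on $[z,c]$ by convexity.

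Hence (4.1) gives $\mathbf Er(U)\ge\mathbf Er(V)$. The moment assumptions give $\mathbf E\ell(U)^2\le\mathbf E\ell(V)^2$. Subtracting the first inequality from the second yields (2.1). $\square$

LEMMA 4.2. *Let $v\ge0$.*

(i) *If $X\le1$, $\mathbf EX=0$ and $\mathbf EX^2\le v$, then $X\preceq\theta(v)$.*

(ii) *If $\alpha,\beta\ge0$ and $\alpha+\beta=2v$, then $\theta_1(\alpha)+\theta_2(\beta)\preceq\theta_1(v)+\theta_2(v)$.*

(iii) *If $Y\ge-v$, $\mathbf EY=0$ and $\mathbf EY^2=v$, then $\theta(v)\preceq Y$.*

PROOF. (i) Use Lemma 4.1 with $z=-v$ and $c=1$. Condition (4.1) holds because $\theta(v)$ takes no other values.

(ii) Call the two sums $U$ and $V$. Both are at most $2$ and have mean $0$ and variance $2v$. Use Lemma 4.1 with $z=1-v$ and $c=2$. The only other value of $V$ is $-2v$, and

$$\mathbb P\{V=-2v\}=\frac1{(1+v)^2}\le\frac1{(1+\alpha)(1+\beta)}=\mathbb P\{U=-2v\}.$$

(iii) Use Lemma 4.1 with $U=-Y$, $V=-\theta(v)$, $z=-1$ and $c=v$. It gives $\mathbf E(t-Y)_+^2\le\mathbf E(t-\theta(v))_+^2$ for all $t$. Subtract this from the equality $\mathbf E(Y-t)^2=\mathbf E(\theta(v)-t)^2$. $\square$

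The last lemma is the case of squares in the tail comparison of Pinelis (1998, 1999).

LEMMA 4.3. *If $U\preceq V$, then $\mathbb P\{U\ge x\}\le\frac{e^2}2\,\mathbb P^\circ\{V\ge x\}$ for all $x\in\mathbb R$.*

PROOF. Let $B(y)=\mathbb P\{V\ge y\}$. For $t<x$, Chebyshev's inequality and (2.1) give

$$(4.2)\qquad \mathbb P\{U\ge x\}\le\frac{\mathbf E(V-t)_+^2}{(x-t)^2}=\frac2{(x-t)^2}\int_t^\infty(y-t)B(y)\,dy .$$

If $V\le x$ almost surely, the middle term is at most $\mathbb P\{V>t\}$. This tends to $B(x)$ as $t\uparrow x$, and the claim follows.

Otherwise the convex function $-\log B^\circ$ is finite near $x$, so it has a supporting line there. Thus, for some real $h$,

$$(4.3)\qquad B(y)\le B^\circ(x)\,e^{-h(y-x)}\qquad\text{for all }y\in\mathbb R.$$

If $h\le0$, letting $y\to-\infty$ shows that $B^\circ(x)\ge1$, and the claim is trivial. If $h>0$, take $t=x-2/h$. Then (4.2) and (4.3) yield

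$$\mathbb P\{U\ge x\}\le\frac{h^2}2\,e^2B^\circ(x)\int_0^\infty ue^{-hu}\,du=\frac{e^2}2\,B^\circ(x).\qquad\square$$
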